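\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Ergodic Keisler measures]{A short proof of the classification of ergodic Keisler measures in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fGen}{fGen}
\newcommand{\autf}{\mathrm{Autf}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\CL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

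\begin{abstract}
Hoffmann and Rzepecki showed that, in a countable amenable NIP theory, the ergodic $\aut(\FC)$-invariant Keisler measures on the type of a model are the measures $\mu_p$ obtained by averaging an f-generic type $p$ over $\gal_{\KP}(T)$. We give an elementary proof, valid for any language and any tuple of variables.

A compactness argument along a Morley sequence shows that $\mu_p$ depends continuously on $p$ and that every invariant measure satisfies $\mu=\int\mu_p\,d\mu(p)$. The classification follows in a few lines. The proof needs no VC theorem, no descriptive set theory and no structure theory of tame flows.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{HR}, Hoffmann and Rzepecki studied the action of $\aut(\FC)$ on the space
$$S_{\bar n}(\FC)$$
of global types extending the type over $\emptyset$ of an enumerated model. For a countable amenable NIP theory, they proved that the ergodic measures of this flow are the Haar averages $\mu_p$ of the f-generic types $p$ \cite[Theorem 5.17]{HR}. This note derives their theorem directly from the finiteness of alternation on indiscernible sequences. The part of \cite{HR} on the Idempotent Measure Conjecture is a separate matter and is not treated here.

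\subsection{Overview}

Hrushovski and Pillay \cite{HP} built invariant measures on an NIP group $G$ by averaging a type against the Haar measure of $G/G^{00}$. Chernikov and Simon \cite{CS} proved that, when $G$ is definably amenable, the averages of f-generic types are all of its ergodic measures. Hrushovski, Krupi\'nski and Pillay \cite{HKP} introduced amenable theories and described the corresponding averages for $\aut(\FC)$, with $\gal_{\KP}(T)$ in the role of $G/G^{00}$.

\subsection{Earlier proofs}

The proof in \cite{HR} follows the plan of \cite{CS}. The VC theorem is used to replace Haar measure by a finite sample. Its measurability hypotheses are checked in a Polish group, using universal measurability of analytic sets. A second VC approximation, this time of Keisler measures by types, shows that the $\mu_p$ have dense convex hull. Continuity of $p\mapsto\mu_p$ comes from Simon's theorem that invariant $\varphi$-types over a countable model form a Rosenthal compactum \cite{SimRos}. The converse to the Krein--Milman theorem then locates the extreme points.

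Hoffmann and Krupi\'nski \cite{HK} later recovered the classification from general results on tame flows: amenable minimal tame flows are uniquely ergodic, and ergodic measures on tame flows have minimal support. Their approach draws on the structure theory of metrizable minimal tame flows \cite{Gla,FGJO}, on the Hausdorffness of Ellis groups, and on a reduction to separable $C^*$-algebras. Those general results do not assume metrizability, so we claim no priority for dispensing with countability. Our contribution is the proof.

\subsection{Results of this paper}

Fix a clopen set $U$ and an f-generic type $p$, and put
$$A_{p,U}=\{g\in\gal_{\KP}(T): gp\in U\}.$$
Then $\mu_p(U)$ is the Haar measure of $A_{p,U}$. Lemma~\ref{lemma: key} says that a single formula of $p$ determines $A_{p,U}$ outside a set of small Haar measure. The exceptional set is the same for all f-generics containing that formula. This gives continuity of $p\mapsto\mu_p$, and it also justifies the change of order of integration behind the identity
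$$\mu(U)=\int\mu_p(U)\,d\mu(p),$$
which holds for every invariant measure $\mu$ (Proposition~\ref{prop: decomposition}).

A continuous invariant function is constant on each orbit closure and on the support of each ergodic measure. Applied to $p\mapsto\mu_p(U)$, these two observations give the two halves of the classification, Theorem~\ref{thm: main}. Corollary~\ref{cor: minimal} recovers the accompanying results of \cite{HR} on minimal subflows.

Besides textbook material on NIP and Haar measure, the proof of Theorem~\ref{thm: main} uses only Facts~\ref{fact: gal} and~\ref{fact: nonforking}. These set up $\gal_{\KP}(T)$ and its action on f-generics, and they are also the starting point of \cite{HR}.

The lemma builds on earlier ideas. Its partition by alternation number, and with it the Borelness of $A_{p,U}$, is taken from the proof of Borel definability of invariant types in \cite{HP}. Simon \cite[Lemma 2.8]{SimInv} used the restriction of a type to its own Morley sequence to control convergence to that type. We combine these with inner regularity of Haar measure, which lets compactness select one formula for most group elements at once. Proposition~\ref{prop: decomposition} is also closely related to left-continuity \cite{ChG} and associativity \cite{CoG} of the Morley product of measures. Those results are proved with smooth extensions, and we do not use them.

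\subsection{Structure}
Section~2 recalls the topology of the Kim--Pillay group. Section~3 introduces f-generics and proves the approximation lemma. Section~4 constructs the measures $\mu_p$ and classifies the ergodic measures. The appendix checks that our $\mu_p$ is the measure defined in \cite{HR} through the $\ast$-product.

\section{Preliminaries}

Throughout, $T$ is a complete NIP theory in a language $\CL$ of any size, and $\FC$ is a monster model. We fix a tuple of variables $\bar x$, not necessarily small, and a \emph{subflow} $X\subseteq S_{\bar x}(\FC)$, that is, a nonempty closed $\aut(\FC)$-invariant set. The case considered in \cite{HR} is $X=S_{\bar n}(\FC)$, where $\bar n$ enumerates a model $N\preceq\FC$.

A \emph{measure} on $X$ is a regular Borel probability measure. Every finitely additive probability on the clopen sets extends uniquely to such a measure, so these are the Keisler measures concentrated on $X$. A measure is \emph{invariant} if it is $\aut(\FC)$-invariant, and \emph{ergodic} if it is an extreme point of the convex set of invariant measures. We refer to \cite{Guide} for Keisler measures, invariant types and Morley sequences.

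Put $K:=\gal_{\KP}(T)=\aut(\FC)/\autf_{\KP}(\FC)$, and write $\bar\sigma\in K$ for the class of $\sigma\in\aut(\FC)$.

\begin{fact}[\cite{LP}; see also the preliminaries of \cite{HKP}]\label{fact: gal}
$K$ is a compact Hausdorff group. If $M\preceq\FC$ is small and enumerated by $\bar m$, then $\aut(\FC/M)\leqslant\autf_{\KP}(\FC)$, and the map
$$\kappa_M\colon S_{\bar m}(M)\to K,\qquad \tp(\sigma(\bar m)/M)\mapsto\bar\sigma,$$
is well defined and continuous. Here $S_{\bar m}(M)$ is the space of complete types over $M$ extending $\tp(\bar m/\emptyset)$.
\end{fact}

Let $h$ be the normalized Haar measure on $K$. It is regular, and it is preserved by left translations, right translations and inversion.

Suppose a finite tuple $b$ has been fixed. For $g\in K$, $L\subseteq K$ and a formula $\theta(y)$ over $\FC$, we set
$$B_g:=\{\sigma^{-1}(b):\bar\sigma=g\},\qquad B_L:=\bigcup_{g\in L}B_g,$$
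$$\langle\theta\rangle:=\{g\in K:\text{ some element of }B_g\text{ satisfies }\theta\}.$$

\begin{remark}\label{rem: closed}
Let $M$ be a small model containing $b$.
\begin{enumerate}
\item If $L$ is closed, then $B_L$ is type-definable over $M$. In particular, each $B_g$ is $\aut(\FC/M)$-invariant.
\item Each set $\langle\theta\rangle$ is closed.
\end{enumerate}
\end{remark}

\begin{proof}
View $y$ as the variables corresponding to $b$ in $\bar m$. The closed set $\kappa_M^{-1}[L^{-1}]$ is given by a partial type over $M$, whose realizations are the tuples $\sigma^{-1}(\bar m)$ with $\bar\sigma\in L$. Projecting to $y$ gives (1). The types in $S_{\bar m}(M)$ consistent with $\theta(y)$ form a compact set, whose image under $\kappa_M$ is $\langle\theta\rangle^{-1}$. This gives (2).
\end{proof}

\section{F-generics}

\subsection{F-generics and supports}

\begin{fact}[{\cite[Proposition 2.11]{HP}, \cite[Fact 2.22]{HKP}}]\label{fact: nonforking}
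For a global type $p$ in an NIP theory, the following are equivalent:
\begin{enumerate}
\item $p$ does not fork over $\emptyset$;
\item the $\aut(\FC)$-orbit of $p$ is bounded;
\item $p$ is fixed by $\autf_{\KP}(\FC)$.
\end{enumerate}
\end{fact}

The length of $\bar x$ plays no role here. Indeed, (1) and (3) can be tested on finite subtuples, (2) passes to subtuples, and (3) bounds the size of the orbit by $|K|$.

Following \cite{HR}, we call such types \emph{f-generic}. Let $I$ be the set of f-generic types in $X$. By (3), $I$ is closed and invariant, and the action of $\aut(\FC)$ on $I$ factors through $K$. The orbit maps $g\mapsto gp$ need not be continuous.

\begin{remark}\label{rem: support}
If $\mu$ is an invariant measure on $X$, then $\supp(\mu)\subseteq I$.
\end{remark}

\begin{proof}
This is standard. Let $U\subseteq X$ be given by a formula dividing over $\emptyset$. There are $k<\omega$ and conjugates $U_0,U_1,\ldots$ of $U$ such that each type lies in $U_i$ for at most $k$ indices $i$. Hence $n\mu(U)=\sum_{i<n}\mu(U_i)\leqslant k$ for all $n$, so $\mu(U)=0$. It follows that forking formulas are null as well, so no type in $\supp(\mu)$ forks over $\emptyset$.
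\end{proof}

\subsection{The approximation lemma}

For $p\in I$ and a clopen set $U\subseteq X$, let
$$A_{p,U}:=\{g\in K: gp\in U\}.$$

\begin{lemma}\label{lemma: key}
Let $p\in I$ and let $U\subseteq X$ be clopen.
\begin{enumerate}
\item The set $A_{p,U}$ is Borel.
\item For every $\epsilon>0$ there are a clopen neighbourhood $W$ of $p$ in $I$ and an open set $E\subseteq K$ with $h(E)<\epsilon$ such that
$$A_{q,U}\,\triangle\,A_{p,U}\subseteq E\qquad\text{for all }q\in W.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=X\cap[\varphi(x;b)]$, where $\varphi(x;y)\in\CL$, $x$ is a finite subtuple of $\bar x$, and $b$ is finite. For $q\in I$, $g\in K$ and any $b'\in B_g$, the definition of the action gives
\begin{equation}\label{eq: test}\tag{$\dagger$}
g\in A_{q,U}\iff\varphi(x;b')\in q.
\end{equation}

Take a small model $M$ containing $b$, and let $p_x$ be the restriction of $p$ to the variables $x$. This type is $M$-invariant, so it has a Morley sequence $(a_n)_{n<\omega}$, with $a_n\models p_x|_{Ma_{<n}}$, and this sequence is indiscernible. Put
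$$\alpha_n(y):=\bigwedge_{i<n}\neg\big(\varphi(a_i;y)\leftrightarrow\varphi(a_{i+1};y)\big),\qquad D_n:=\langle\alpha_n\rangle\setminus\langle\alpha_{n+1}\rangle.$$
The closed sets $\langle\alpha_n\rangle$ decrease from $\langle\alpha_0\rangle=K$. By NIP, some $\alpha_k$ is inconsistent. Thus $D_0,\ldots,D_{k-1}$ is a partition of $K$ into Borel sets.

We claim that, whenever $g\in D_n$ and $b'\in B_g$ satisfies $\alpha_n$,
\begin{equation}\label{eq: max}\tag{$\dagger\dagger$}
\models\varphi(a;b')\leftrightarrow\varphi(a_n;b')\qquad\text{for all }a\models p_x|_{Ma_{\leqslant n}}.
\end{equation}
If this fails for $a$, take $\tau\in\aut(\FC/Ma_{\leqslant n})$ with $\tau(a)=a_{n+1}$. Then $\tau(b')$ lies in $B_g$ and satisfies $\alpha_{n+1}$, contrary to $g\in D_n$.

(1) Apply \eqref{eq: max} to some $a\models p_x|_{Ma_{\leqslant n}b'}$. By \eqref{eq: test}, for all $g$ and $b'$ as in the claim, $g\in A_{p,U}$ if and only if $\models\varphi(a_n;b')$. Therefore
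$$A_{p,U}=\bigcup_{n<k}\Big(D_n\cap\big\langle\alpha_n(y)\wedge\varphi(a_n;y)\big\rangle\Big),$$
and this set is Borel.

(2) By regularity of $h$, choose closed sets $L_n\subseteq D_n$ such that $E:=K\setminus\bigcup_{n<k}L_n$ has measure less than $\epsilon$. By Remark~\ref{rem: closed}(1), the conditions
$$x\models p_x|_{Ma_{\leqslant n}},\qquad y\in B_{L_n},\qquad\alpha_n(y)$$
form a partial type over a small set. By \eqref{eq: max}, this type implies $\varphi(x;y)\leftrightarrow\varphi(a_n;y)$. By compactness, the implication remains true when the first condition is replaced by a single formula $\psi_n(x)\in p$. Let $W:=I\cap[\bigwedge_{n<k}\psi_n]$.

Now let $q\in W$ and $g\notin E$, say $g\in L_n$. Choose $b'\in B_g$ satisfying $\alpha_n$. Then $\psi_n(x)$ implies $\varphi(x;b')$ or its negation, according to the truth value of $\varphi(a_n;b')$. Both $p$ and $q$ contain $\psi_n$, so they agree on $\varphi(x;b')$. By \eqref{eq: test}, $g\notin A_{q,U}\,\triangle\,A_{p,U}$.
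\end{proof}

\section{Decomposing invariant measures}

\subsection{Haar averages}

\begin{definition}\label{def: mu_p}
For $p\in I$ and clopen $U\subseteq X$, put $\mu_p(U):=h(A_{p,U})$.
\end{definition}

The map $U\mapsto A_{p,U}$ is a Boolean homomorphism, so this defines a measure on $X$. For $X=S_{\bar n}(\FC)$ it is the measure of \cite[Definition 5.2]{HR}; see Appendix~\ref{app}.

\begin{remark}\label{rem: basic}
Let $p\in I$. Then $\mu_p$ is invariant, $\mu_{gp}=\mu_p$ for all $g\in K$, and $\supp(\mu_p)\subseteq\overline{Kp}$. Indeed, $A_{p,\sigma U}=\bar\sigma A_{p,U}$ and $A_{gp,U}=A_{p,U}\,g^{-1}$, and $A_{p,U}$ is empty when $U$ misses $Kp$.
\end{remark}

\subsection{Ergodic decomposition}

The next identity is what Fubini's theorem would give for the set $\{(g,q):gq\in U\}$. Lemma~\ref{lemma: key} reduces it to a finite sum, so joint measurability is not needed.

\begin{proposition}\label{prop: decomposition}
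Let $U\subseteq X$ be clopen. The function $f_U\colon I\to[0,1]$ given by $f_U(p):=\mu_p(U)$ is continuous, and every invariant measure $\mu$ on $X$ satisfies
$$\mu(U)=\int_I f_U\,d\mu.$$
\end{proposition}

\begin{proof}
In the notation of Lemma~\ref{lemma: key}(2), we have $|f_U(q)-f_U(p)|\leqslant h(E)<\epsilon$ for $q\in W$. Thus $f_U$ is continuous.

Fix $\epsilon>0$. Cover the compact set $I$ by finitely many neighbourhoods given by the lemma, and make them disjoint. We obtain a partition of $I$ into relatively clopen sets $W_1,\ldots,W_r$, types $p_i\in I$, and open sets $E_i\subseteq K$ with $h(E_i)<\epsilon$, such that $A_{q,U}\,\triangle\,A_{p_i,U}\subseteq E_i$ for $q\in W_i$.

Since $\mu$ is invariant and $\mu(I)=1$ by Remark~\ref{rem: support}, for every $g\in K$ we have
$$\mu(U)=\sum_i\mu\big(\{q\in W_i: gq\in U\}\big).$$
The $i$th term lies in $[0,\mu(W_i)]$, and it equals $\mu(W_i)\mathbf 1_{A_{p_i,U}}(g)$ unless $g\in E_i$. Hence
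$$\Big|\mu(U)-\sum_i\mu(W_i)\mathbf 1_{A_{p_i,U}}(g)\Big|\leqslant\sum_i\mu(W_i)\mathbf 1_{E_i}(g).$$
Integrating over $g$ with respect to $h$ gives
$$\Big|\mu(U)-\sum_i\mu(W_i)f_U(p_i)\Big|\leqslant\epsilon.$$
As $|f_U-f_U(p_i)|<\epsilon$ on $W_i$, the sum is also within $\epsilon$ of $\int_I f_U\,d\mu$. Let $\epsilon\to0$.
\end{proof}

For $T$ countable and amenable and $X=S_{\bar n}(\FC)$, part (2) below is \cite[Theorem 5.17]{HR}.

\begin{theorem}\label{thm: main}
Let $T$ be an NIP theory, let $X\subseteq S_{\bar x}(\FC)$ be a subflow, and let $I$ be the set of f-generic types in $X$.
\begin{enumerate}
\item For $p\in I$, the only invariant measure with support contained in $\overline{Kp}$ is $\mu_p$.
\item The set of ergodic measures on $X$ is $\{\mu_p:p\in I\}$. Moreover, an ergodic measure $\mu$ equals $\mu_p$ for every $p\in\supp(\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
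Each $f_U$ is continuous and, by Remark~\ref{rem: basic}, constant on orbits.

(1) The function $f_U$ has the constant value $\mu_p(U)$ on $\overline{Kp}$. If $\mu$ is invariant and supported there, then Proposition~\ref{prop: decomposition} gives $\mu(U)=\mu_p(U)$ for every clopen $U$.

(2) Suppose that $\mu_p=t\nu_1+(1-t)\nu_2$, where $\nu_1,\nu_2$ are invariant and $0<t<1$. Then $\supp(\nu_i)\subseteq\supp(\mu_p)\subseteq\overline{Kp}$, so $\nu_1=\nu_2=\mu_p$ by (1). Thus $\mu_p$ is ergodic.

Conversely, let $\mu$ be ergodic. Every invariant Borel set has measure $0$ or $1$, since otherwise conditioning on it and on its complement would write $\mu$ as a proper convex combination of distinct invariant measures. Suppose that $f_U(p)<c<f_U(q)$ for some $p,q\in\supp(\mu)$. The sets $\{f_U<c\}$ and $\{f_U>c\}$ are disjoint and invariant. Both are open in $I$ and meet $\supp(\mu)$, so both have positive measure, a contradiction. Hence $f_U$ is constant on $\supp(\mu)$, and by Proposition~\ref{prop: decomposition} its value there is $\mu(U)$. As $U$ was arbitrary, $\mu=\mu_p$ for every $p\in\supp(\mu)$.
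\end{proof}

\subsection{Minimal subflows}

Recall from \cite{HKP} that $T$ is \emph{amenable} if every complete type over $\emptyset$ extends to an invariant global Keisler measure. We use this assumption only to find an f-generic in every subflow. That step is the argument of \cite[Theorem 5.4]{HR}, and it relies on the following fact.

\begin{fact}[{\cite[Theorem 1.2]{CK}}]\label{fact: CK}
Suppose that $T$ is NIP and that no complete type over $\emptyset$ forks over $\emptyset$. Then every formula which forks over $\emptyset$ divides over $\emptyset$.
\end{fact}

\begin{cor}\label{cor: minimal}
\begin{enumerate}
\item For $p\in I$, the only minimal subflow of $\overline{Kp}$ is $\supp(\mu_p)$.
\item Suppose that $T$ is amenable. Then every subflow $Z$ of $X$ carries an invariant measure. If $Z$ is minimal, then $Z\subseteq I$, and for each $p\in Z$ the measure $\mu_p$ has support $Z$ and is the only invariant measure on $Z$.
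\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $Z\subseteq\overline{Kp}$ be a subflow and let $q\in Z$. Then $\supp(\mu_q)\subseteq Z$, so $\mu_q=\mu_p$ by Theorem~\ref{thm: main}(1). Thus the subflow $\supp(\mu_p)$ is contained in every subflow of $\overline{Kp}$.

(2) By amenability and Remark~\ref{rem: support}, applied to the space of global extensions of each type over $\emptyset$, the hypothesis of Fact~\ref{fact: CK} holds. Suppose that $Z\cap I=\emptyset$. By compactness, a single formula forking over $\emptyset$ belongs to all types in $Z$. This formula divides, so finitely many of its conjugates are jointly inconsistent. But each conjugate belongs to all types in $Z$, a contradiction.

So there is $p\in Z\cap I$, and $\mu_p$ is an invariant measure on $Z$. If $Z$ is minimal, then $Z\subseteq I$ and $Z=\overline{Kp}$ for every $p\in Z$. Now apply (1) and Theorem~\ref{thm: main}(1).
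\end{proof}

\appendix

\section{Comparison of definitions}\label{app}

Let $X=S_{\bar n}(\FC)$, and let $\bar m\subseteq\bar n$ enumerate a small model $M$. Write $S:=S^{\inv}_{\bar n}(\FC,M)$ for the set of $M$-invariant types in $X$. Since $\aut(\FC/M)\leqslant\autf_{\KP}(\FC)$, we have $I\subseteq S$, so $I$ is the set $\fGen$ of \cite{HR}.

Let $\FC'\succeq\FC$ be a larger monster model. Its Kim--Pillay group is canonically identified with $K$: the class $\bar\tau$ of $\tau\in\aut(\FC')$ is $\kappa_M(\tp(\tau(\bar m)/M))$. Every $q\in X$ has the form $\tp(\tau(\bar n)/\FC)$ with $\tau\in\aut(\FC')$. For such $q$ and for $p\in I$, the definitions in \cite{HR} are $\rho(q):=\bar\tau^{-1}$ and
$$\varphi(\bar x;b)\in p\ast q\iff\varphi(\bar x;b')\in p,\qquad\text{where }b'\in\FC\text{ and }b'\equiv_M\tau^{-1}(b).$$
The measure attached there to $p$ is $U\mapsto h\big(\rho[U\cap(p\ast S)]\big)$. The following translation also appears in \cite{HR}; we verify it for completeness.

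\begin{remark}
For $p\in I$ and clopen $U\subseteq X$, we have $p\ast S=Kp$ and
$$h\big(\rho[U\cap(p\ast S)]\big)=h(A_{p,U}).$$
\end{remark}

\begin{proof}
Let $q=\tp(\tau(\bar n)/\FC)$. Given a finite tuple $b$ in $\FC$, choose $\sigma\in\aut(\FC)$ with $\sigma(\bar m)\equiv_{Mb}\tau(\bar m)$. Then $\bar\sigma=\bar\tau$ and $\sigma^{-1}(b)\equiv_M\tau^{-1}(b)$. So $p\ast q$ and $\bar\tau p$ contain the same formulas over $b$. Since $b$ was arbitrary, $p\ast q=\rho(q)^{-1}p$.

Next, if $\sigma'\in\aut(\FC')$ extends an arbitrary $\sigma\in\aut(\FC)$, then $\sigma q=\tp(\sigma'\tau(\bar n)/\FC)$. Hence $\rho(gp)=\rho(p)g^{-1}$ for $g\in K$. In particular, $\rho$ maps $Kp\subseteq S$ onto $K$, so $p\ast S=Kp$. Finally,
$$\rho[U\cap Kp]=\rho(p)\,A_{p,U}^{-1},$$
which has the same Haar measure as $A_{p,U}$.
\end{proof}

\begin{thebibliography}{FGJO21}

\bibitem[ChG22]{ChG}
A.~Chernikov and K.~Gannon, \emph{Definable convolution and idempotent Keisler measures}, Israel J. Math. \textbf{248} (2022), 271--314.

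\bibitem[CK12]{CK}
A.~Chernikov and I.~Kaplan, \emph{Forking and dividing in NTP$_2$ theories}, J. Symbolic Logic \textbf{77} (2012), 1--20.

\bibitem[CS18]{CS}
A.~Chernikov and P.~Simon, \emph{Definably amenable NIP groups}, J. Amer. Math. Soc. \textbf{31} (2018), 609--641.

\bibitem[CoG21]{CoG}
G.~Conant and K.~Gannon, \emph{Associativity of the Morley product of invariant measures in NIP theories}, J. Symbolic Logic \textbf{86} (2021), 1293--1300.

\bibitem[FGJO21]{FGJO}
G.~Fuhrmann, E.~Glasner, T.~J\"ager and C.~Oertel, \emph{Irregular model sets and tame dynamics}, Trans. Amer. Math. Soc. \textbf{374} (2021), 3703--3734.

\bibitem[Gla18]{Gla}
E.~Glasner, \emph{The structure of tame minimal dynamical systems for general groups}, Invent. Math. \textbf{211} (2018), 213--244.

\bibitem[HK26]{HK}
D.~M.~Hoffmann and K.~Krupi\'nski, \emph{Haar decompression and amenability of Ellis flows}, arXiv:2607.24381.

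\bibitem[HR25]{HR}
D.~M.~Hoffmann and T.~Rzepecki, \emph{On idempotent measure conjecture and decomposition of invariant measures}, arXiv:2511.22945.

\bibitem[HKP20]{HKP}
E.~Hrushovski, K.~Krupi\'nski and A.~Pillay, \emph{On first order amenability}, arXiv:2004.08306.

\bibitem[HP11]{HP}
E.~Hrushovski and A.~Pillay, \emph{On NIP and invariant measures}, J. Eur. Math. Soc. \textbf{13} (2011), 1005--1061.

\bibitem[LP01]{LP}
D.~Lascar and A.~Pillay, \emph{Hyperimaginaries and automorphism groups}, J. Symbolic Logic \textbf{66} (2001), 127--143.

\bibitem[Sim15a]{Guide}
P.~Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem[Sim15b]{SimInv}
P.~Simon, \emph{Invariant types in NIP theories}, J. Math. Log. \textbf{15} (2015), 1550006.

\bibitem[Sim15c]{SimRos}
P.~Simon, \emph{Rosenthal compacta and NIP formulas}, Fund. Math. \textbf{231} (2015), 81--92.

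\end{thebibliography}

\end{document}
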